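\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
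\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{A distance theorem for eigenvectors and optimal no-gaps delocalization of inhomogeneous random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ real random matrix whose entries are centered, uniformly anti-concentrated and of bounded variance, and are independent except that $a_{ij}$ may depend on $a_{ji}$. We prove that with high probability every unit eigenvector $v$ of $A$ with a real eigenvalue of size $O(\sqrt n)$ satisfies
\[
\norm{v_I}_2\ge c\,(|I|/n)^{3/2}\qquad\text{for all } I\subset[n] \text{ with } |I|\ge\log n .
\]
If $\E|a_{ij}a_{ji}|^2$ is bounded, which is automatic for independent entries, the same holds for non-real eigenvalues, and the exponent improves to $1$ for eigenvalues far from the real axis and for matrices with complex entries. Both exponents are optimal. This proves a conjecture of Lytova and Tikhomirov \cite{LT}, without its assumptions of identical distribution and subgaussian tails. For Wigner matrices and dense Erd\H{o}s--R\'enyi graphs it replaces the exponent $6$ of Rudelson and Vershynin \cite{no-gaps} by the optimal one.

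The bounds follow from a small ball estimate, at the Gaussian scale, for the distance between an eigenvector and a coordinate subspace. We obtain it by detecting the eigenvector with a Gaussian integral whose Jacobian is a \textit{regularized determinant}. The Gaussian kernel absorbs the dependence between rows and columns, and the multilinearity of the Jacobian takes the place of concentration inequalities.
\end{abstract}

\section{Introduction}

A uniformly random unit vector has few small coordinates. For $m\ge\log n$, its $m$ smallest coordinates typically have Euclidean norm of order $(m/n)^{3/2}$ in $\R^n$ and of order $m/n$ in $\CC^n$. Eigenvectors of the classical Gaussian ensembles behave in this way by invariance, and one expects the same lower bounds for all eigenvectors of much more general random matrices. This property is called \textit{no-gaps delocalization}. It is used, for example, in the study of nodal domains and of Braess's paradox for random graphs. We refer to \cite{OVW} and \cite{notes} for background.

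The first general theorem is due to Rudelson and Vershynin \cite{no-gaps}. They allowed $a_{ij}$ to depend on $a_{ji}$ and proved, on the event that $\norm A=O(\sqrt n)$, that all unit eigenvectors satisfy
\begin{equation}\label{eq:RV}
\norm{v_I}_2\ge c\,(|I|/n)^6 .
\end{equation}
For identically distributed entries that may be discrete, their statement covers sets of size at least $Cn^{6/7}$. For independent subgaussian entries and $|I|\ge\log^2n$, Luh and O'Rourke \cite{LO} lowered the exponent to $2$ for real eigenvectors of real matrices and to $3/2$ for complex matrices. For i.i.d.\ subgaussian entries, Lytova and Tikhomirov \cite{LT} obtained in these two settings
\begin{equation}\label{eq:LT}
\norm{v_I}_2\ge \frac{(|I|/n)^{3/2}}{\log^Cn}\qquad\text{and}\qquad \norm{v_I}_2\ge \frac{|I|/n}{\log^Cn},\qquad |I|\ge\log^Cn .
\end{equation}
They conjectured \cite[Section 1.1]{LT} that the logarithmic factors can be removed for all $|I|\ge C\log n$. They also left open the behavior of non-real eigenvectors of real matrices, and the extension to entries that are not subgaussian or not identically distributed. For Wigner matrices there are precise results on the asymptotic normality of eigenvector coordinates \cite{BY},\cite{BL}, but we know of no earlier bound with the correct exponent in the full range of $|I|$.

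An important input in \cite{no-gaps} and \cite{LT} is a \textit{distance theorem}. If $H\subset\R^n$ is spanned by $n-k$ random vectors and $X$ is a further independent random vector, such a theorem asserts that
\begin{equation}\label{eq:dist}
\Pr\big(\dist(X,H)\le t\sqrt k\big)\le (Ct)^k+e^{-cn}.
\end{equation}
This was proved for i.i.d.\ subgaussian entries in \cite{RV-square},\cite{RV}, and for heavy-tailed matrices with i.i.d.\ rows in \cite{GL}. In the inhomogeneous setting it was proved for $k=1$ by Livshyts, Tikhomirov and Vershynin \cite{LTV}, and for $k\le cn/\log n$ by Fernandez \cite{F}. See \cite{DF},\cite{PF} for the resulting theory of singular values. A better version of \eqref{eq:dist} is not enough to reach the optimal delocalization, since the known reductions to \eqref{eq:dist} lose a factor even for subgaussian entries.

We prove an estimate of the form \eqref{eq:dist} for the eigenvectors themselves. Note that $\norm{v_I}_2$ is the distance from $v$ to a coordinate subspace of co-dimension $|I|$. We work with the following matrices.

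\begin{definition}\label{def:adm}
Let $K\ge1$ and $b\in(0,1)$. A real $n\times n$ random matrix is \textit{admissible} if the pairs $(a_{ij},a_{ji})$, $i<j$, and the diagonal entries are jointly independent, $\E a_{ii}^2\le Kn$, and
\[
\E a_{ij}=0,\qquad \E a_{ij}^2\le K,\qquad \sup_{x\in\R}\Pr(|a_{ij}-x|<1)\le b\qquad (i\ne j).
\]
A \textit{complex admissible} matrix is one whose real and imaginary parts are independent real admissible matrices. The \textit{product assumption} is that $\E|a_{ij}a_{ji}|^2\le K$ for $i\ne j$.
\end{definition}

The product assumption always holds for independent entries, after enlarging $K$. For symmetric and Hermitian matrices it is a fourth moment bound. Let $F$ be a deterministic matrix with rank at most $K$ and norm at most $n^K$. We consider the eigenvalues of $A+F$ in a region $\Lambda$, with an exponent $\kappa$, in the following four cases.
\begin{enumerate}[label=(\alph*)]
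\item $A$ is real admissible, $F$ is real, $\Lambda=[-K\sqrt n,K\sqrt n]$ and $\kappa=1$.
\item $A$ is real admissible and satisfies the product assumption, $\Lambda=\{|z|\le K\sqrt n\}$ and $\kappa=1$.
\item $A$ is as in (b), $\Lambda=\{|z|\le K\sqrt n,\ |\im z|\ge\sqrt n/K\}$ and $\kappa=2$.
\item $A$ is complex admissible and satisfies the product assumption, $\Lambda=\{|z|\le K\sqrt n\}$ and $\kappa=2$.
\end{enumerate}
Write $\mathcal V$ for the set of unit eigenvectors of $A+F$ with eigenvalue in $\Lambda$.

\begin{theorem}\label{thm:distance}
There are $C,c>0$, depending only on $b$ and $K$, with the following property in each of the cases (a)--(d). If $I\subset[n]$ has size $1\le k\le cn$ and $\tau\ge n^{-2}$, then
\[
\Pr\Big(\exists v\in\mathcal V:\ \norm{v_I}_2\le\tau\sqrt{k/n}\Big)\le n^C(C\tau)^{\kappa k}+e^{-cn}.
\]
\end{theorem}

A union bound over $I$ turns this into optimal delocalization.

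\begin{theorem}\label{thm:nogaps}
There are $C,c>0$, depending only on $b$ and $K$, with the following property in each of the cases (a)--(d). If $1\le m\le n$ and $t\ge1/n$, then
\[
\Pr\Big(\exists v\in\mathcal V:\ \min_{|I|=m}\norm{v_I}_2\le t\,(m/n)^{\frac12+\frac1\kappa}\Big)\le n^C(Ct)^{\kappa m}+e^{-cn}.
\]
In particular, for $n\ge C$, with probability at least $1-n^{-10}$ every $v\in\mathcal V$ satisfies
\begin{equation}\label{eq:nogaps}
\norm{v_I}_2\ge c\,(|I|/n)^{\frac12+\frac1\kappa}\qquad\text{for all $I$ with } |I|\ge\log n .
\end{equation}
\end{theorem}

No bound on the operator norm of $A$ is assumed. For the standard models the restriction on the size of the eigenvalue can be dropped.

\begin{corollary}\label{cor:models}
Take $\kappa=1$ for real matrices and $\kappa=2$ for complex matrices. In each of the following situations \emph{every} unit eigenvector satisfies \eqref{eq:nogaps}.
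\begin{enumerate}
\item The entries are i.i.d.\ copies of a fixed centered variable of finite positive variance, either real or with i.i.d.\ real and imaginary parts. The probability tends to $1$, and $c$ depends on the law.
\item The matrix is admissible and all entries are centered. Either the entries are independent with variances at most $K$, or the matrix is symmetric or Hermitian with fourth moments at most $K$. For any $\eps>0$ the probability is at least $1-\eps$ when $n$ is large, with $c=c(b,K,\eps)$.
\item The matrix is the adjacency matrix of $G(n,p)$, with $p\in(0,1)$ fixed. The probability tends to $1$, and $c=c(p)$.
\end{enumerate}
\end{corollary}

By \eqref{eq:nogaps}, the $m$-th smallest coordinate of $v$ has modulus at least $cm/n^{3/2}$ when $\kappa=1$ and at least $c\sqrt m/n$ when $\kappa=2$. This is the form of the conjecture in \cite{LT}, so the first item proves it for both of their models, with finite variance in place of subgaussian tails. Case (c) confirms their expectation that eigenvectors of a real matrix are more delocalized away from the real axis.

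We now describe the proof of Theorem~\ref{thm:distance}, with $F=0$ for simplicity. Fix $z\in\Lambda$, list the indices in $I$ last, and write
\begin{equation}\label{eq:blocks}
M:=A-z=\begin{pmatrix}B&Y\\X&Q\end{pmatrix},\qquad v=\begin{pmatrix}u\\w\end{pmatrix},
\end{equation}
where $Q$ is $k\times k$. The eigenvector equation reads $Bu+Yw=0$ and $Xu+Qw=0$. If $u$ were independent of $X$, each of the last $k$ equations would cost a factor $\tau^\kappa$. However, $u$ depends on $Y$, and $Y$ may be the transpose of $X$. We deal with this in three steps.
\begin{enumerate}
\item In the spirit of the Kac--Rice formula, we bound the indicator that a solution exists by a Gaussian integral over $v$. Its Jacobian is a regularized determinant of a rescaled copy of $M$.
\item We write the Gaussian kernel for the first $n-k$ equations as an average of functions of $Y+G$, where $G$ is an auxiliary Gaussian matrix. Conditioned on $Y+G$, the entries of $X$ are independent and most of them are still anti-concentrated. The Jacobian is a power of the norm of a polynomial of degree two in each row--column pair. We show that such a weight changes a small ball estimate by only a constant factor. This is why we need no higher moments.
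\item We show that the expected Jacobian, correctly normalized, is at most $n^CC^k$.
\end{enumerate}
The second step requires that approximate solutions of $Mv=0$ have no arithmetic structure at polynomial scales. We prove this with the random rounding nets of \cite{GL},\cite{LTV},\cite{F}.

The paper is organized as follows. Section~\ref{sec:pre} fixes notation and collects facts about characteristic functions. Section~\ref{sec:det} develops regularized determinants. Section~\ref{sec:sb} contains two general small ball estimates. Section~\ref{sec:disc} contains the net arguments. Section~\ref{sec:main} proves the results above and ends with a discussion of their sharpness and their limits.

\section{Preliminaries}\label{sec:pre}

Constants $C,c,C_1,c_1,\dots$ are positive and depend only on $b$ and $K$. The values of $C$ and $c$ may change from line to line, and numbered constants are local to a proof. We write $x\lesssim y$ for $x\le Cy$. We assume throughout that $n$ is large. For bounded $n$, Theorems~\ref{thm:distance} and~\ref{thm:nogaps} hold trivially after adjusting $c$ and $C$. From now on $\norm\cdot$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\ii$ is the imaginary unit.

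We fix one of the cases (a)--(d) and a point $z\in\Lambda$, and put $M=A-z$. In case (a) let $\FF=\R$ and $\beta=1$. In the other cases let $\FF=\CC$ and $\beta=2$. Thus we always have
\begin{equation}\label{eq:moments}
\E|a_{ij}a_{ji}|^\beta\lesssim1\quad(i\neq j),\qquad \E|M_{ii}|^2\lesssim n .
\end{equation}
The adjoint of an admissible matrix is admissible. In case (d) the matrix $-\ii A$ is admissible as well.

We measure anti-concentration with a truncated form of the quantity behind the Randomized LCD of \cite{LTV},\cite{F}. Let $K_0=\sqrt{8K/(1-b)}$ and $s_0=1/K_0$. For $i\ne j$ take two independent copies of the pair $(\re a_{ij},\re a_{ji})$, and let $\xi$ be the difference of their first components. Let $\Omega$ be the event that $|\xi|\ge1$ and that all four components have modulus at most $K_0$. By Chebyshev's inequality $\Pr(\Omega)\ge(1-b)/2$. Define
\[
q_{ij}(s):=\E\big[(1-\cos s\xi)\one_\Omega\big]\quad(i\ne j),\qquad q_{ii}(s):=1-\cos s .
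\]
In case (d) define $q'_{ij}$ in the same way from $\im A$. In the other cases put $q'_{ij}=0$.

\begin{lemma}\label{lem:q}
The functions $q_{ij}$ take values in $[0,2]$ and have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\sqrt{q_{ij}}$ is $2K_0$-Lipschitz, and $|\E e^{\ii s\re a_{ij}}|^2\le1-q_{ij}(s)$ for $i\ne j$.
\item $q_{ij}(s)\gtrsim s^2$ for $|s|\le s_0$.
\item If $U$ is uniform on an interval of length at least $s_0/2$, then $\Pr(q_{ij}(U)\le\eps^2)\lesssim\eps$ for all $\eps>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $q_{ii}$ corresponds to $\xi\equiv1$. We have $\sqrt{q_{ij}(s)}=\sqrt2\,\norm{\sin(s\xi/2)\one_\Omega}_{L^2}$, and $1\le|\xi|\le2K_0$ on $\Omega$. Together with $|\E e^{\ii s\re a_{ij}}|^2=\E\cos s\xi$, this gives (i) and (ii). If $q_{ij}(s)\le\eps^2$, then by Markov's inequality the event $\Omega\cap\{1-\cos s\xi\le C\eps^2\}$ has probability at least $(1-b)/4$. For each fixed $\xi$ with $|\xi|\ge1$ we have $\Pr_U(1-\cos U\xi\le C\eps^2)\lesssim\eps$. Fubini's theorem gives (iii).
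\end{proof}

Write $\cL(Z,t)=\sup_a\Pr(\norm{Z-a}\le t)$. We use Esseen's inequality \cite{Esseen} in the following form. If $Z$ takes values in $\R^d$ with $d\in\{1,2\}$, then
\begin{equation}\label{eq:esseen}
\cL(Z,t)\lesssim t^d\int_{\norm\theta\le1/t}|\E e^{\ii\ip\theta Z}|\,d\theta .
\end{equation}
By a covering argument, the same bound holds for $\sup_a\E\exp(-\norm{Z-a}^2/t^2)$ and for $(1+r)^{-d}\cL(Z,rt)$.

It is convenient to express incompressibility through the $\ell_1$ norm.

\begin{lemma}\label{lem:spread}
Let $y$ be a nonzero vector with at most $n$ coordinates and $\norm y_1\ge\gamma\sqrt n\norm y$. Then at least $\gamma^2n/8$ coordinates satisfy $\gamma\norm y/(2\sqrt n)\le|y_j|\le3\norm y/(\gamma\sqrt n)$.
\end{lemma}
\begin{proof}
The coordinates that satisfy the lower bound have $\ell_1$ norm at least $\gamma\sqrt n\norm y/2$. By Cauchy--Schwarz there are at least $\gamma^2n/4$ of them. At most $\gamma^2n/9$ coordinates violate the upper bound.
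\end{proof}

We reserve the letter $\rho$ for the constant in Lemma~\ref{lem:comp} below, whose proof does not use Sections~\ref{sec:det} and~\ref{sec:sb}. A square matrix $B$ of size at most $n$ is \textit{nondegenerate} if
\[
\min(\norm{By},\norm{B^*y})\ge\rho^2\sqrt n\norm y\qquad\text{whenever }\norm y_1\le\rho\sqrt n\norm y .
\]

\section{Regularized determinants}\label{sec:det}

\begin{definition}
For a matrix $B$, possibly rectangular, and $s>0$, let
\[
D_s(B)=\det(B^*B+s^2),\qquad T_s(B)=s^2(B^*B+s^2)^{-1},\qquad \nu_s(B)=\Tr T_s(B).
\]
For square $B$ let also $R_s(B)=(B^*B+s^2)^{-1}B^*$ and $\Gamma_s(B)=\sum_j|R_s(B)_{jj}|$.
\end{definition}

The matrix $T_s(B)$ lies between $0$ and the identity and increases with $s$. Its trace is a smooth count of the singular values below $s$. For square $B$ the singular value decomposition gives
\begin{equation}\label{eq:basic}
\nu_s(B)=\nu_s(B^*),\qquad \norm{R_s(B)}_{HS}^2\le\frac{\nu_s(B)}{s^2},\qquad s\frac{d}{ds}\log D_s(B)=2\nu_s(B).
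\end{equation}
Appending a column $y$ multiplies $D_s$ by a regularized squared distance from $y$ to the column span. Indeed, a Schur complement gives
\begin{equation}\label{eq:column}
\frac{D_s([B,y])}{D_s(B)}=s^2+\ip{T_s(B^*)y}{y}=s^2+\min_u\big(\norm{y-Bu}^2+s^2\norm u^2\big).
\end{equation}
Moreover $T_s([B,y]^*)\le T_s(B^*)$, and the difference has rank at most one, hence trace at most $1$.

\subsection{Stability and bordering}

The next two lemmas follow from the standard identity, valid for square $B$,
\begin{equation}\label{eq:herm}
\begin{pmatrix}-\ii s&B\\B^*&-\ii s\end{pmatrix}^{-1}=\begin{pmatrix}\frac{\ii}{s}T_s(B^*)&R_s(B)^*\\R_s(B)&\frac{\ii}{s}T_s(B)\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:stability}
Let $B'$ be the principal submatrix of a square matrix $B$ obtained by deleting $r$ indices. Then $|\nu_s(B)-\nu_s(B')|\le5r$ and $|\Gamma_s(B)-\Gamma_s(B')|\le4r/s$.
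\end{lemma}
\begin{proof}
The matrices $B$ and $B'\oplus0$ differ by rank at most $2r$. Their resolvents \eqref{eq:herm} therefore differ by a matrix of rank at most $4r$ and norm at most $2/s$, whose trace norm is at most $8r/s$. The trace norm dominates the sum of the moduli of the entries along any permutation. Hence $\nu_s$ changes by at most $4r$ and $\Gamma_s$ by at most $4r/s$. Finally $\nu_s(B'\oplus0)=\nu_s(B')+r$ and $\Gamma_s(B'\oplus0)=\Gamma_s(B')$.
\end{proof}

\begin{lemma}\label{lem:border}
Let $B$ be square, let $B^+=\left(\begin{smallmatrix}B&y\\x^*&d\end{smallmatrix}\right)$ with $d$ a scalar, and let $j$ be the last index. Put
\[
S=d-x^*R_s(B)y,\qquad p=s^2+\ip{T_s(B)x}{x},\qquad p'=s^2+\ip{T_s(B^*)y}{y}.
\]
Then $D_s(B^+)/D_s(B)=|S|^2+pp'/s^2$ and $|R_s(B^+)_{jj}|^2\le T_s(B^+)_{jj}/p$.
\end{lemma}
\begin{proof}
Consider the matrix that is inverted in \eqref{eq:herm}, with $B^+$ in place of $B$. Its determinant has modulus $D_s(B^+)$. Its Schur complement on the two new indices is $\left(\begin{smallmatrix}-\ii p/s&S\\ \bar S&-\ii p'/s\end{smallmatrix}\right)$, whose determinant has modulus $\Delta=|S|^2+pp'/s^2$. This proves the first claim. Inverting the Schur complement gives $T_s(B^+)_{jj}=p/\Delta$ and $|R_s(B^+)_{jj}|^2=|S|^2/\Delta^2\le1/\Delta$.
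\end{proof}

\subsection{Adding random rows and columns}

Fix a set $I$ of size $k$ and let $B$ be the block in \eqref{eq:blocks}. Let $W$ be the diagonal matrix with entries $\sqrt{k/n}$ on $I$ and $1$ elsewhere. Put
\begin{equation}\label{eq:eta}
\eta:=\frac{k}{\sqrt n},\qquad \Xi:=1+\frac{\nu_\eta(B)}{k}+\frac{\Gamma_\eta(B)}{\sqrt n}.
\end{equation}

\begin{proposition}\label{prop:growth}
We have $\E\big[D_\eta(WMW)^{\beta/2}\mid B\big]\le(C\eta\,\Xi)^{\beta k}\,D_\eta(B)^{\beta/2}$.
\end{proposition}
\begin{proof}
Build $WMW$ from $B$ by adding the indices of $I$ one at a time. Let $B'$ be the current principal submatrix, and abbreviate $T=T_\eta(B')$, $T'=T_\eta(B'^*)$ and $R=R_\eta(B')$. By Lemma~\ref{lem:stability} and \eqref{eq:basic},
\[
\Tr T=\Tr T'\lesssim k\,\Xi,\qquad \Gamma_\eta(B')+\norm R_{HS}\lesssim\sqrt n\,\Xi .
\]
Let $i$ be the next index. Its row, column and diagonal entry are $\sqrt{k/n}\,x^*$, $\sqrt{k/n}\,y$ and $(k/n)M_{ii}$, where $(\bar x_j,y_j)=W_{jj}(a_{ij},a_{ji})$. These are independent of $B'$. By Lemma~\ref{lem:border}, this step multiplies $D_\eta$ by
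\[
\eta^2\left[\frac{|M_{ii}-x^*Ry|^2}{n}+\Big(1+\frac{\norm{T^{1/2}x}^2}{k}\Big)\Big(1+\frac{\norm{T'^{1/2}y}^2}{k}\Big)\right].
\]
It suffices to show that, given $B'$, the square root of the bracket has $L^\beta$ norm at most $C\Xi$.

For any vectors $c_{jl}$ in a Hilbert space,
\begin{equation}\label{eq:bilinear}
\Big\lVert\sum_{j,l}\bar x_jy_l\,c_{jl}\Big\rVert_{L^\beta}\lesssim\sum_j\norm{c_{jj}}+\Big(\sum_{j,l}\norm{c_{jl}}^2\Big)^{1/2}.
\end{equation}
For the terms with $j=l$ this is the triangle inequality and \eqref{eq:moments}. The other terms are orthogonal in $L^2$ whenever they belong to different pairs $\{j,l\}$, because the pairs $(x_j,y_j)$ are centered and independent.

Taking $c_{jl}=R_{jl}$ gives $\norm{x^*Ry}_{L^\beta}\lesssim\sqrt n\,\Xi$. Taking $c_{jl}=\overline{T^{1/2}e_j}\otimes T'^{1/2}e_l$ shows that the product $\norm{T^{1/2}x}\norm{T'^{1/2}y}$ has $L^\beta$ norm at most $Ck\,\Xi$. Each factor of this product has $L^2$ norm at most $C\sqrt{k\,\Xi}$, and $\norm{M_{ii}}_{L^2}\lesssim\sqrt n$. The required bound follows.
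\end{proof}

\section{General small ball estimates}\label{sec:sb}

The first estimate bounds negative moments of the regularized distance in \eqref{eq:column}. We only need an exponent proportional to the effective co-dimension $d$, and for this nondegeneracy is enough. The passage from $X$ to $X+\ii X'$ in the proof is taken from \cite{no-gaps}.

\begin{proposition}\label{prop:regdist}
Let $B$ be a deterministic nondegenerate $N\times N$ matrix. Let $X\in\CC^N$ consist of $N$ off-diagonal entries from one row or one column of $A$ or $A^*$. Let $T$ be a deterministic matrix with $0\le T\le T_s(B)$ and $\Tr T\ge d\ge1$, and suppose that $s\ge d^2n^{-3/2}$. Then
\[
\E\left(\frac{d}{s^2+\ip{TX}{X}}\right)^{d/24}\le C^d .
\]
\end{proposition}
\begin{proof}
After scaling $T$ down we may assume that $\Tr T=d$. We first show that
\begin{equation}\label{eq:softdist}
\Pr\big(\ip{TX}{X}\le t^2d\big)\le(Ct)^d\qquad\text{for }\max\big(s/\sqrt d,\,(d/n)^{1/4}\big)\le t\le1 .
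\end{equation}
Let $X'$ be an independent copy of $X$ and put $Z=X+\ii X'$. Let $g\in\CC^N$ have density $\pi^{-N}e^{-\norm g^2}$ and put $y=T^{1/2}g/t$. The square of the probability in \eqref{eq:softdist} is at most
\begin{equation}\label{eq:softfourier}
e^d\,\E e^{-\norm{T^{1/2}Z}^2/(4t^2)}=e^d\,\E e^{\ii\re\ip yZ}\le e^d\,\E_g\exp\Big(-\frac12\sum_j\big[q_j(\re y_j)+q_j(\im y_j)\big]\Big),
\end{equation}
where $q_j$ is the function attached to the entry $X_j$.

Suppose that $\norm g^2\le4n$ and $\norm y^2\le c_1n$, where $c_1=(s_0\rho/3)^2$. Since $\norm{BT^{1/2}}\le s$, we have $\norm{By}\le2\sqrt{dn}$. If also $\norm y^2>4d/\rho^4$, then nondegeneracy forces $\norm y_1>\rho\sqrt n\norm y$. In that case Lemmas~\ref{lem:spread} and~\ref{lem:q}(ii) show that the sum in \eqref{eq:softfourier} is at least $c\norm y^2$. So, whether or not $\norm y^2>4d/\rho^4$, the exponential in \eqref{eq:softfourier} is at most $C^de^{-c\norm y^2}$. As the eigenvalues of $T$ lie in $[0,1]$,
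\[
\E e^{-c\norm y^2}=\det(1+cT/t^2)^{-1}\le(1+c/t^2)^{-d}\le(Ct^2)^d .
\]
For the excluded values of $g$, the exponential Markov inequality gives
\[
\Pr(\norm g^2>4n)\le e^{-n},\qquad \Pr(\norm y^2>c_1n)\le\det(1-T/2)^{-1}e^{-c_1t^2n/2}\le e^de^{-c_1t^2n/2}.
\]
Both are at most $(Ct^2)^d$, because $n\ge t^2n\ge d/t^2$. This proves \eqref{eq:softdist}.

Let $U=\big((s^2+\ip{TX}{X})/d\big)^{1/2}$. We always have $U\ge s/\sqrt d\ge(d/n)^{3/2}$. For $s/\sqrt d\le t\le1$ we may thus apply \eqref{eq:softdist} with $t^{1/6}$ in place of $t$. We obtain $\Pr(U\le t)\le C^dt^{d/6}$ for all $t\le1$, and integration gives $\E U^{-d/12}\le C^d$.
\end{proof}

The second estimate says that a polynomial weight of degree two cannot concentrate on a small ball event. It serves a purpose similar to that of the negative correlation inequality in \cite{CJMS}. The proof uses only the Hoeffding decomposition and makes no assumption on tails.

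\begin{proposition}\label{prop:weighted}
Let $\zeta_1,\dots,\zeta_N$ be independent random elements, and let $Z_j\in\R^\kappa$ be a function of $\zeta_j$, with characteristic function $\phi_j$. Let $P$ be a random vector that is a finite sum of integrable terms, each depending on at most two of the $\zeta_j$. Then for all $a\in\R^\kappa$ and $\tau>0$,
\[
\E\Big[\norm P^\beta e^{-\norm{\sum_jZ_j-a}^2/\tau^2}\Big]\lesssim\tau^\kappa\;\E\norm P^\beta\int_{\norm\theta\le1/\tau}\exp\Big(-\frac16\sum_j\big(1-|\phi_j(\theta)|^2\big)\Big)\,d\theta .
\]
\end{proposition}
\begin{proof}
Partition $[N]$ into $J_1,J_2,J_3$. Let $E_l$ denote averaging over the variables in $J_l$, and put $E_S=\prod_{l\in S}E_l$. Each term of $P$ is independent of one of the three groups, so $(1-E_1)(1-E_2)(1-E_3)P=0$. Hence
\[
\norm P^\beta\le7\sum_{\emptyset\ne S\subset\{1,2,3\}}\norm{E_SP}^\beta .
\]
Fix $S$ and $l\in S$. The vector $E_SP$ does not depend on the variables in $J_l$, and $\E\norm{E_SP}^\beta\le\E\norm P^\beta$. Integrating over $J_l$ first and using \eqref{eq:esseen}, we see that the contribution of $S$ is at most
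\[
C\tau^\kappa\;\E\norm P^\beta\int_{\norm\theta\le1/\tau}\prod_{j\in J_l}|\phi_j(\theta)|\,d\theta .
\]
This holds for every partition. Now assign each index to a group independently and uniformly. The expected value of the product is $\prod_j\big(1-(1-|\phi_j|)/3\big)$, and $1-|\phi_j|\ge(1-|\phi_j|^2)/2$.
\end{proof}

\section{Discretization}\label{sec:disc}

In this section we show that approximate solutions of $Mv=f$ are spread and unstructured. The operator norm of $M$ may be much larger than $\sqrt n$, so we use random rounding as in \cite{GL}. Let $\mathbb L_\eps=(\eps/\sqrt n)(\Z+\ii\Z)^n$. Call a row of $M$ \textit{$L$-heavy} if its squared norm exceeds $Ln$.

\begin{lemma}\label{lem:round}
Let $\alpha\in(0,1)$ and $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item There is $L=L(\alpha,K)$ such that with probability at least $1-e^{-n}$ at most $\alpha n$ rows are $L$-heavy.
\item For every realization of $M$ and every $v\in\CC^n$ there is $x\in\mathbb L_\eps$, real if $v$ is real, with
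\[
\norm{x-v}_\infty\le\frac{2\eps}{\sqrt n},\qquad\norm x_1\le6\norm v_1,\qquad\sum_{i\text{ not $L$-heavy}}|(M(x-v))_i|^2\le3L\eps^2n .
\]
\item There is $s=s(\alpha)>0$ such that at most $e^{\alpha n}$ points of $\mathbb L_\eps$ satisfy $\norm x_1\le s\eps\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cut each row at the diagonal. The left parts are independent, the right parts are independent, and each part has expected squared norm at most $Cn$. The failure probability is therefore at most $2\cdot2^n(2C/L)^{\alpha n/2}$.

(ii) Round the real and imaginary part of each coordinate, independently and without bias, to an adjacent multiple of $\eps/\sqrt n$. Then $\E\norm x_1\le2\norm v_1$, and the sum has expectation at most $L\eps^2n$. Apply Markov's inequality.

(iii) The number of such points is at most $\binom{4n+N}{N}$, where $N=\lfloor2sn\rfloor$.
\end{proof}

\subsection{Compressible vectors}

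The next lemma is a variant of the usual bound for compressible vectors (compare \cite[Lemma 5.3]{GL}). We allow a random center.

\begin{lemma}\label{lem:comp}
There is $\rho=\rho(b,K)\in(0,1/2)$ such that the following holds for $M=A-z$ whenever $A$ is admissible and $|z|\le K\sqrt n$. Let $f\in\CC^n$, let $S\subset[n]$ have size at most $n/4$, and let $v_0$ be a function of the columns of $M$ indexed by $S$. Then with probability at least $1-e^{-\rho n}$, every $v\in\CC^n$ with $\norm{v_{S^c}}\ge1$ and $\norm{v-v_0}_1\le\rho\sqrt n$ satisfies $|(Mv-f)_i|\ge\rho$ for at least $\rho n$ indices $i$.
\end{lemma}
\begin{proof}
Condition on the rows and columns indexed by $S$, and fix $x$ with $\norm{x_{S^c}}\ge1/2$. Split $S^c$ into sets $J,J'$ of size at least $n/3$, labeled so that $\norm{x_J}\ge\norm{x_{J'}}$. One of $\re x_J$ and $\im x_J$, call it $y$, has norm at least $1/4$. Condition also on $\im A$ and on the entries in $J'\times J'$. The coordinates $(Mx)_i$, $i\in J'$, are now independent.

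By Lemma~\ref{lem:q}, the characteristic function of $\sum_{j\in J}y_j\re a_{ij}$ has modulus at most $1-c$ at the point $s_0/\norm y\le4s_0$. Hence $\cL((Mx)_i,c_1)\le1-c_1$ for some $c_1>0$. By Chernoff's inequality, with probability at least $1-e^{-c_2n}$ at least $c_2n$ coordinates of $Mx-f$ exceed $c_1$ in modulus.

Take $L$ from Lemma~\ref{lem:round}(i) with $\alpha=c_2/4$, and take $\eps\le1/4$ with $3L\eps^2\le c_2c_1^2/16$. If $\rho$ is small, then Lemma~\ref{lem:round}(iii) allows a union bound over all $x\in v_0+\mathbb L_\eps$ with $\norm{x-v_0}_1\le6\rho\sqrt n$ and $\norm{x_{S^c}}\ge1/2$. Given $v$, rounding $v-v_0$ produces such an $x$ for which at most $c_2n/2$ coordinates of $M(x-v)$ exceed $c_1/2$. So at least $c_2n/2$ coordinates of $Mv-f$ exceed $c_1/2$. Decreasing $\rho$ finishes the proof.
\end{proof}

Applying the lemma to $M$ and $M^*$ with $S=\emptyset$ and $v_0=f=0$ gives the following.

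\begin{corollary}\label{cor:nondeg}
With probability at least $1-2e^{-\rho n}$, all principal submatrices of $M$ of size at least $(1-\rho/2)n$ are nondegenerate.
\end{corollary}

In case (c) we also need to know that a solution cannot be nearly real.

\begin{lemma}\label{lem:nonreal}
In case (c) there is $\gamma=\gamma(b,K)>0$ such that for every $f\in\CC^n$ the following holds with probability at least $1-e^{-cn}$. Every unit vector $v$ with $\norm{Mv-f}\le\gamma\sqrt n$ satisfies $\norm{\im v}_1\ge\gamma^2\sqrt n$.
\end{lemma}
\begin{proof}
Put $M_1=A-\re z$ and $t=\im z$. Choose $\alpha$ small in terms of $\rho$, then $L$ from Lemma~\ref{lem:round}(i), and then $\gamma$ small in terms of all of these. We may assume that $M_1$ has at most $\alpha n$ rows that are $L$-heavy. Suppose that $v=v_1+\ii v_2$ is a counterexample. By Lemma~\ref{lem:comp} we may assume that $\norm v_1\ge\rho\sqrt n$. Taking real and imaginary parts gives
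\begin{equation}\label{eq:reim}
\norm{M_1v_1+tv_2-\re f}\le\gamma\sqrt n,\qquad\norm{M_1v_2-tv_1-\im f}\le\gamma\sqrt n .
\end{equation}

Round $v_2$ to $x\in\mathbb L_\gamma$ using Lemma~\ref{lem:round}(ii) for $M_1$. Then $\norm x_1\le6\gamma^2\sqrt n$, so $x$ has at most $6\gamma n$ nonzero coordinates. Let $S$ consist of these coordinates and of the heavy rows, so that $|S|\le2\alpha n$. Let $v_0$ equal $(M_1x-\im f)/t$ on $S^c$ and $0$ on $S$. Since $|t|\ge\sqrt n/K$, the second inequality in \eqref{eq:reim} gives
\[
\norm{v_1-v_0}_1\le\big(\sqrt{2\alpha}+K\gamma(1+\sqrt{3L})\big)\sqrt n\le\rho^2\sqrt n/2 .
\]
Also $\norm{(v_1)_{S^c}}\ge\norm{(v_1)_{S^c}}_1/\sqrt n\ge\rho-\gamma^2-\sqrt{2\alpha}\ge\rho/2$.

There are at most $e^{\rho n/2}$ possible pairs $(S,x)$. For each fixed pair, $v_0$ is a function of the columns indexed by $S$. We may therefore assume that the conclusion of Lemma~\ref{lem:comp} holds for every pair, with matrix $M_1$, center $2v_0/\rho$ and right-hand side $2\re f/\rho$. Applying it to $2v_1/\rho$ gives $\norm{M_1v_1-\re f}_1\ge\rho^3n/2$. The first inequality in \eqref{eq:reim} bounds the same quantity by $(K\gamma^2+\gamma)n$, a contradiction.
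\end{proof}

\subsection{Arithmetic structure}

\begin{definition}
A vector $y\in\R^n$ is \textit{$\alpha$-resonant} if at least $\alpha n$ coordinates satisfy $|y_j|>s_0$ and, for some $i$, at least $n/2$ coordinates satisfy $q_{ij}(y_j)\le n^{-1/2}$.
\end{definition}

The following proof combines three known ideas. We choose a scale by pigeonholing as in \cite{TV}, we use a small set of columns to make the rows independent as in \cite{V}, and we balance the size of a net against a two-dimensional small ball probability as in \cite{no-gaps}.

\begin{proposition}\label{prop:structure}
Let $0<\delta\le10^{-3}$, $n\ge n_0(\delta,b,K)$ and $f\in\CC^n$. The following holds with probability at least $1-e^{-n/2}$. If $v\in\CC^n$ and $\theta\in\CC$ satisfy $\norm v\le n^3$, $\norm{Mv-f}\le\sqrt n$ and $|\theta|\le1$, then $\re(\theta v)$ is not $\delta$-resonant.
\end{proposition}
\begin{proof}
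Constants in this proof may depend on $\delta$.

\textit{Choice of scale.} Suppose that $v$ is a counterexample. Let $D_l$ be the infimum of $|\theta|$ over all $\theta$ for which $\re(\theta v)$ is $6^{-l}\delta$-resonant. Then $1\ge D_0\ge D_1\ge\dots\ge s_0n^{-3}$, so $D_{l-1}\le n^{1/10}D_l$ for some $1\le l\le40$. Let $D\in[D_l/2,D_l)$ be an integer power of $2$, and put $\alpha=6^{-l}\delta$. The vector $V=Dv$ satisfies $\norm{MV-Df}\le\sqrt n$ and lies in the deterministic set $\mathcal S$ defined by three conditions:
\begin{itemize}
\item $\norm V\le n^3$;
\item $\re(\theta V)$ is not $\alpha$-resonant for any $|\theta|\le1$;
\item $\re(\theta_*V)$ is $6\alpha$-resonant for some $|\theta_*|\le3n^{1/10}$.
\end{itemize}
There are $O(\log n)$ pairs $(l,D)$, so we fix one. Let $\mathcal N$ be the set of points of $\mathbb L_1$ within $\ell_\infty$ distance $2/\sqrt n$ of some point of $\mathcal S$. By Lemma~\ref{lem:round}, outside an event of probability $e^{-n}$, the existence of $V$ implies the following event for some $x\in\mathcal N$ and a suitable constant $r$:
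\[
\mathcal E_x=\big\{|(Mx-Df)_i|\le r\text{ for all but at most $2\alpha n$ indices } i\big\}.
\]
It remains to show that $\sum_{x\in\mathcal N}\Pr(\mathcal E_x)\le e^{-n}$. For each $x\in\mathcal N$ fix some $V\in\mathcal S$ with $\norm{x-V}_\infty\le2/\sqrt n$, together with its $\theta_*$ and a row index $i_*$ that witnesses the resonance.

\textit{Probability for one point.} Put $h=n^{-0.49}$. Let $\Theta$ be the set of $|\theta|\le1$ for which at most $2\alpha n$ coordinates of $\re(\theta V)$ exceed $h$ in modulus. This set is compact and contains the disc of radius $n^{-4}$. Choose $\theta_1,\theta_2\in\Theta$ that maximize the area $\omega$ of the parallelogram they span. Then $n^{-8}\le\omega\le1$. By Cramer's rule, $\Theta$ has area at most $4\omega$.

Let $|\theta|\le1$ with $\theta\notin\Theta$, let $y=\re(\theta V)$, and fix $i$. We claim that $q_{ij}(y_j)\gtrsim h^2$ for at least $\alpha n$ indices $j$. If at least $\alpha n$ coordinates of $y$ exceed $s_0$, this holds because $y$ is not $\alpha$-resonant. Otherwise at least $\alpha n$ coordinates have modulus in $(h,s_0]$, and Lemma~\ref{lem:q}(ii) applies. By the Lipschitz bound, the claim remains true with $x$ in place of $V$. Hence $\sum_jq_{ij}(\re\theta x_j)\gtrsim n^{0.02}$.

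Let $J$ contain each index independently with probability $\alpha$. For numbers $q_j\in[0,2]$ we have $\E\exp(-\frac12\sum_{j\in J}q_j)\le\exp(-\frac\alpha4\sum_jq_j)$. So there is a set $J$ with $|J|\le2\alpha n$ such that
\[
\int_{|\theta|\le1}\exp\Big(-\frac12\sum_{j\in J}q_{ij}(\re\theta x_j)\Big)\,d\theta\le4\omega+n^{-8}\le5\omega\qquad\text{for all } i .
\]
Condition on $\im A$ and on the entries in $J^c\times J^c$. The coordinates $(Mx)_i$, $i\notin J$, are then independent, and \eqref{eq:esseen} gives $\cL((Mx)_i,r)\le C\omega$. Therefore
\begin{equation}\label{eq:onepoint}
\Pr(\mathcal E_x)\le C^n\omega^{(1-4\alpha)n}\le C^n\omega^nn^{32\alpha n}.
\end{equation}

\textit{Counting.} Move $\theta_1,\theta_2,\theta_*$ to nearest points of $n^{-10}(\Z+\ii\Z)$. This changes each $\re(\theta V_j)$ by at most $n^{-7}$ and changes $\omega$ by a factor of at most $2$, so \eqref{eq:onepoint} holds with the new $\omega$. Call $(\theta_1,\theta_2,\theta_*,i_*)$ the type of $x$. There are at most $n^C$ types. Fix one and let
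\[
\Pi=\{\zeta\in\CC:|\re\theta_1\zeta|\le2h,\ |\re\theta_2\zeta|\le2h\},\qquad\Pi_j=\{\zeta\in\Pi:q_{i_*j}(\re\theta_*\zeta)\le4n^{-1/2}\}.
\]
The parallelogram $\Pi$ has area $16h^2/\omega$. For all but at most $4\alpha n$ indices $j$, both $V_j$ and the lattice square of side $n^{-1/2}$ centered at $x_j$ lie in $\Pi$. For at least $(1/2-4\alpha)n$ of these indices the square lies in $\Pi_j$. Here we use the resonance, the Lipschitz bound, and $|\theta_*|n^{-1/2}=o(n^{-1/4})$.

Since $6\alpha>4\alpha$, some $V_j\in\Pi$ satisfies $|\re\theta_*V_j|\ge s_0/2$. For $\zeta$ uniform in $\Pi$ we can thus write $\re\theta_*\zeta=\lambda_1U_1+\lambda_2U_2$, where $U_1,U_2$ are independent and uniform on $[-1,1]$ and $|\lambda_1|+|\lambda_2|\ge s_0/2$. Condition on the variable with the smaller coefficient. Lemma~\ref{lem:q}(iii) shows that every $\Pi_j$ occupies at most a fraction $Cn^{-1/4}$ of $\Pi$.

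Comparing areas, a coordinate $x_j$ has at most $16n^{0.02}/\omega$ possible values if its square lies in $\Pi$, and at most $Cn^{0.02-1/4}/\omega$ if its square lies in $\Pi_j$. In any case it has at most $n^8$ possible values. The number of points of our type is therefore at most
\[
C^n\omega^{-n}n^{(0.02+33\alpha-1/8)n}.
\]
Multiplying by \eqref{eq:onepoint}, summing over types and using $\alpha\le10^{-3}$, we get $\sum_x\Pr(\mathcal E_x)\le C^nn^{-0.04n}\le e^{-n}$.
\end{proof}

We now state the consequence that will be used later.

\begin{definition}\label{def:regular}
A vector $v\in\CC^n$ is \textit{$(\delta,\tau)$-regular} if there is a real subspace $E\subset\CC$ of dimension $\kappa$ such that
\[
\sum_{j\in J}\big[q_{ij}(\re\theta v_j)+q'_{ij}(\im\theta v_j)\big]\ge\delta\min(|\theta|^2,\sqrt n)
\]
for all $\theta\in E$ with $|\theta|\le1/\tau$, all $i$, and all $J\subset[n]$ with $|J|\ge(1-\delta)n$.
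\end{definition}

Regularity depends only on the law of $A$ and not on its realization.

\begin{corollary}\label{cor:regular}
There is $\delta=\delta(b,K)>0$ with the following property. Let $n^{-2}\le\tau\le1$ and $\norm f\le n^K$. With probability at least $1-e^{-cn}$, every $v\in\CC^n$ with $1\le\norm v\le n$ and $\norm{Mv-f}\le\delta\tau\sqrt n$ is $(\delta,\tau)$-regular.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:comp} with $S=\emptyset$ and $v_0=0$, and in case (c) also Lemma~\ref{lem:nonreal}, to all right-hand sides $\zeta f$ with $\zeta$ in an $n^{-K}$-net of the unit disc. For $|\theta|=1$, the unit vector $\theta v/\norm v$ solves one of these systems up to an error $\delta\sqrt n+1$. If $\delta$ is small, we conclude that $\norm v_1\ge\rho\sqrt n\norm v$, and in case (c) that $\norm{\re\theta v}_1\gtrsim\sqrt n\,|\theta|\norm v$ for all $\theta\in\CC$.

In cases (a) and (b) take $E=\R$ if $\norm{\re v}_1\ge\norm{\im v}_1$, and $E=\ii\R$ otherwise. In cases (c) and (d) take $E=\CC$. Given $\theta\in E$, let $y=\re\theta v$, except that in case (d) we let $y$ be whichever of $\re\theta v$ and $\im\theta v$ has the larger $\ell_1$ norm. In all cases $\norm y_1\ge c_1\sqrt n\,|\theta|\norm v$, with $c_1$ independent of $\delta$. In particular $\norm y\ge c_1|\theta|$. By Lemma~\ref{lem:spread}, at least $c_1^2n/8$ coordinates satisfy $|y_j|\ge c_1^2|\theta|/(2\sqrt n)$.

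Apply Proposition~\ref{prop:structure} to $v/\tau$ and $f/\tau$. In case (d) apply it also to $-\ii M$, which replaces $q$ by $q'$. We may thus assume that, for $|\theta|\le1/\tau$, the vector $y$ is not $\delta$-resonant for the corresponding family $q$ or $q'$. If at least $\delta n$ coordinates of $y$ exceed $s_0$, the sum in Definition~\ref{def:regular} is then at least $\sqrt n/4$. Otherwise at least $(c_1^2/8-2\delta)n$ indices $j\in J$ satisfy $c_1^2|\theta|/(2\sqrt n)\le|y_j|\le s_0$. By Lemma~\ref{lem:q}(ii) the sum is then at least $\delta|\theta|^2$, provided $\delta$ is small.
\end{proof}

\section{The distance theorem for eigenvectors}\label{sec:main}

Fix a set $I$ of size $k$, where $k/n$ is at most a sufficiently small constant, and fix $n^{-2}\le\tau\le1/2$. We use the notation of \eqref{eq:blocks} and \eqref{eq:eta}, and we put
\[
\sigma:=\tau\sqrt{k/n},\qquad\text{so that}\qquad 2\le\eta/\sigma=\sqrt k/\tau\le n^3 .
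\]

\subsection{The expected Jacobian is small}

Let $\cG_0$ be the event that all principal submatrices of $B$ of size at least $(1-\rho/2)n$ are nondegenerate. By Corollary~\ref{cor:nondeg}, $\Pr(\cG_0)\ge1-2e^{-\rho n}$. Write $B^{(J)}$ for $B$ with the rows and columns in $J$ deleted. We begin with an overcrowding estimate. For light-tailed entries, estimates of this kind were proved in \cite{ESY} and \cite{Nguyen}.

\begin{lemma}\label{lem:crowd}
For every integer $24\le r\le\rho n/4$ and every $s>0$,
\[
\Pr\big(\cG_0\cap\{\nu_s(B)\ge8r\}\big)\le\Big(C\max\Big(\frac{s\sqrt n}{r},\frac rn\Big)\Big)^{r^2/12}.
\]
\end{lemma}
\begin{proof}
Since $\nu_s$ increases with $s$, we may assume that $s\ge r^2n^{-3/2}$. Call the event $\mathcal E$ and let $T=T_s(B)$. On $\mathcal E$ the eigenvalues of $T$ lie in $[0,1]$ and sum to at least $8r$. Their $r$-th elementary symmetric polynomial is then at least $(7r)^r/r!\ge1$. In other words,
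\[
\sum_{|J|=r}\det T_{J\times J}\ge1\qquad\text{on }\mathcal E .
\]

Fix $J$. By Jacobi's identity, $\det T_{J\times J}=s^{2r}D_s(B')/D_s(B)$, where $B'$ consists of the columns of $B$ outside $J$. Append the columns in $J$ one at a time and use \eqref{eq:column}. Deleting the rows in $J$ can only decrease the minimum in \eqref{eq:column}. Hence
\[
\det T_{J\times J}\le\prod_{l=1}^r\frac{s^2}{s^2+\ip{T_ly_l}{y_l}},\qquad T_l=T_s\big([B^{(J)},y_1,\dots,y_{l-1}]^*\big),
\]
where $y_1,\dots,y_r$ are the columns in $J$ with the rows in $J$ deleted. These vectors are independent of one another and of $B^{(J)}$.

On $\mathcal E$ the matrix $B^{(J)}$ is nondegenerate, and $\nu_s(B^{(J)})\ge3r$ by Lemma~\ref{lem:stability}. Condition on any $B^{(J)}$ with these two properties. Then $T_l\le T_s((B^{(J)})^*)$ and $\Tr T_l\ge r$. Apply Proposition~\ref{prop:regdist} with $d=r$ to $y_r,\dots,y_1$ in turn. This shows that $\one_{\mathcal E}\det T_{J\times J}$ has $L^{r/24}$ norm at most $(Cs^2/r)^r$. There are at most $(en/r)^r$ sets $J$, so Minkowski's inequality gives $\Pr(\mathcal E)^{24/r}\le(Cs^2n/r^2)^r$.
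\end{proof}

\begin{proposition}\label{prop:jacobian}
There is an event $\cG$, determined by $B$, such that $\Pr(\cG)\ge1-e^{-cn}$ and
\[
\E\Big[\one_\cG\,\frac{D_\eta(B)}{D_\sigma(B)}\,\Xi^{2k}\Big]\le n^CC^k .
\]
\end{proposition}
\begin{proof}
\textit{The ratio of determinants.} For integers $0\le l\le3\log n$ put $s_l=e^{-l}\eta$ and $\lambda_l=s_l\sqrt n=ke^{-l}\ge n^{-3}$. Let $\Sigma=\sum_l\nu_{s_l}(B)$. By \eqref{eq:basic}, $D_\eta(B)/D_\sigma(B)\le e^{2\Sigma}$. For a large constant $C_1$ define
\[
Z_l=\big(\nu_{s_l}(B)-C_1(1+\lambda_l)\big)_+,\qquad\text{so that}\qquad\Sigma\le C(k+\log n)+\sum_lZ_l .
\]
Given $0<x\le\sqrt n$, apply Lemma~\ref{lem:crowd} with $s=s_l$ and $r=\lfloor(C_1(1+\lambda_l)+x)/8\rfloor$. Since $C_1$ is large and $k/n$ is small, the base $C\max(\lambda_l/r,r/n)$ is at most $1/e$. If $\lambda_l<1$, then $r\le\sqrt n$ and the base is at most $(\lambda_l/e)^{1/10}$. With $\mu_l=1+\log_+(1/\lambda_l)$ we obtain
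\[
\Pr\big(\cG_0\cap\{Z_l\ge x\}\big)\le e^{-c\mu_lx^2},\qquad0<x\le\sqrt n .
\]
Let $\cG=\cG_0\cap\{Z_l<\sqrt n\text{ for all } l\}$. Then $\Pr(\cG)\ge1-e^{-cn}$. By the triangle inequality, the subgaussian norm of $\one_\cG\sum_lZ_l$ is at most $C\sum_l\mu_l^{-1/2}\lesssim\log k+\sqrt{\log n}$. Hence
\begin{equation}\label{eq:Sigma}
\E\big[\one_\cG e^{8\Sigma}\big]\le n^CC^k .
\end{equation}

\textit{The quantity $\Gamma_\eta(B)$.} This part is modeled on the $L^2$ bound for solutions of the quadratic vector equation \cite{AEK}. Let $d=96k$, and let $\eta'$ be the least $s\ge\eta$ with $\nu_s(B)\ge d+5$. Then $\nu':=\nu_{\eta'}(B)\le\nu_\eta(B)+d+5$. For each index $j$ of $B$, let $\eta_j$ be the least $s\ge\eta$ with $\nu_s(B^{(j)})\ge d$. Lemma~\ref{lem:stability} gives $\eta_j\le\eta'$. Let $x_j^*$ be the $j$-th row of $B$ without its diagonal entry, and put
\[
U_j=\frac{d}{\eta_j^2+\ip{T_{\eta_j}(B^{(j)})x_j}{x_j}},\qquad U=\frac1n\sum_jU_j .
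\]
The vector $x_j$ is independent of $B^{(j)}$ and of $\eta_j$, and $\eta_j\ge\eta\ge d^2n^{-3/2}$. Proposition~\ref{prop:regdist} and Jensen's inequality give
\begin{equation}\label{eq:U}
\E\big[\one_{\cG_0}(1+U)^{4k}\big]\le C^k .
\end{equation}

By Lemma~\ref{lem:border} and monotonicity in $s$, we have $|R_{\eta'}(B)_{jj}|^2\le T_{\eta'}(B)_{jj}U_j/d$. By Cauchy--Schwarz,
\[
\Gamma_{\eta'}(B)\le\sqrt{n\nu'U/d}\le\sqrt n\,(\nu'/d+U).
\]
If $\varsigma_i$ are the singular values of $B$, then the trace norm of $R_\eta(B)-R_{\eta'}(B)$ equals
\[
\sum_i\frac{\varsigma_i\,(\eta'^2-\eta^2)}{(\varsigma_i^2+\eta^2)(\varsigma_i^2+\eta'^2)}\le\frac{\nu'}{2\eta}=\frac{\sqrt n\,\nu'}{2k}.
\]
Hence $\Xi\lesssim(1+\nu_\eta(B)/k)(1+U)$, and so $\Xi^{2k}\le C^ke^{2\Sigma}(1+U)^{2k}$. The proposition follows from \eqref{eq:Sigma}, \eqref{eq:U} and Cauchy--Schwarz.
\end{proof}

\subsection{The Gaussian integral}

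We can now prove the distance theorem for solutions of a fixed linear system.

\begin{theorem}\label{thm:system}
Let $f\in\FF^n$ satisfy $\norm f\le n^K$. Then
\[
\Pr\big(\exists v\in\FF^n:\ \norm v=1,\ \norm{Mv-f}\le n^{-4},\ \norm{v_I}\le\sigma\big)\le n^C(C\tau)^{\kappa k}+e^{-cn}.
\]
\end{theorem}
\begin{proof}
Call the event $\mathcal E$. Take $\delta$ from Corollary~\ref{cor:regular} and assume that $k\le\delta^2n/25$. Let $\mathcal A$ be the event that the conclusion of that corollary holds and that each column of $Y$ has at most $\delta n/4$ entries of modulus greater than $C_1$. For $C_1$ large, the inequalities of Chebyshev and Chernoff give $\Pr(\mathcal A)\ge1-e^{-cn}$.

Put $N=n-k$ and split $f=(f',f'')$ as in \eqref{eq:blocks}. On $\FF^N$ consider the Gaussian densities
\[
\varphi_s(h)=(\pi s^2)^{-\beta N/2}e^{-\norm h^2/s^2}.
\]
Let $G$ be an $N\times k$ matrix, independent of $A$, whose columns are independent with density $\varphi_{1/8}$. For $w\in\FF^k$ with $\norm w\le4\sigma$ put $\sigma_w^2=\sigma^2-\norm w^2/64\ge3\sigma^2/4$. The convolution formula for Gaussians gives
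\begin{equation}\label{eq:convolution}
\E_G\,\varphi_{\sigma_w}(h+Gw)=\varphi_\sigma(h).
\end{equation}
Let $\widetilde Y=Y+G$. Let $\chi$ be the indicator that each column of $\widetilde Y$ has at most $\delta n/2$ entries of modulus greater than $C_2:=C_1+2/\sqrt\delta$. We claim that
\begin{equation}\label{eq:tame}
\E_G\big[\chi\,\varphi_{\sigma_w}(h+Gw)\big]\ge\tfrac12\varphi_\sigma(h)\qquad\text{on $\mathcal A$, whenever }\norm h\le4\sigma\sqrt n .
\end{equation}
Indeed, for such $h$ we have $\sup\varphi_{\sigma_w}\le e^{17n}\varphi_\sigma(h)$. On $\mathcal A$ we can have $\chi=0$ only if some column of $G$ has norm greater than $\sqrt n$, and this has probability at most $k2^ne^{-32n}$. So \eqref{eq:tame} follows from \eqref{eq:convolution}.

Let $\mathcal R$ be the deterministic set of $(\delta,\tau)$-regular vectors $v=(u,w)\in\FF^n$ with $\norm w\le4\sigma$. Put
\[
H=M^*W^2M+\eta^2W^{-2},\qquad\text{so that}\qquad\det H=(n/k)^kD_\eta(WMW).
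\]
Note that $\eta^2W^{-2}$ has entries $k$ on $I$ and $\eta^2\le k$ elsewhere. Define the random variable
\[
\cZ=\frac{(\det H)^{\beta/2}}{(\pi\sigma^2)^{\beta k/2}}\int_{\mathcal R}\E_G\big[\chi\,\varphi_{\sigma_w}(Bu+\widetilde Yw-f')\big]\;e^{-\norm{Xu+Qw-f''}^2/\tau^2}\,e^{-\norm u^2}\,dv .
\]

\textit{Lower bound.} Suppose that $\mathcal E\cap\mathcal A$ occurs, and let $v_0$ be the vector given by $\mathcal E$. Let $g\in\FF^n$ have density
\[
(\det H)^{\beta/2}(\pi\sigma^2)^{-\beta n/2}e^{-\ip{Hg}{g}/\sigma^2}.
\]
Its covariance is at most $\sigma^2H^{-1}$. Since $H^{-1}\le\eta^{-2}W^2$ and $\norm{WMH^{-1/2}}\le1$, we have
\[
\E\ip{Hg}{g}\le n\sigma^2,\qquad\E\norm{g_I}^2\le\sigma^2,\qquad\E\norm{(Mg)_I}^2=\frac nk\,\E\norm{(WMg)_I}^2\le n\sigma^2 .
\]
With probability at least $2/3$, none of these three quantities exceeds nine times its bound. This event is symmetric under $g\mapsto-g$, and $\max(\norm{v_0+g},\norm{v_0-g})\ge1$. So with probability at least $1/3$ it occurs together with $\norm{v_0+g}\ge1$.

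Consider such a $g$ and put $v=(u,w)=v_0+g$. Then $\norm w\le4\sigma$ and $1\le\norm v\le1+3\sigma\sqrt n/\eta\le n$. Moreover,
\[
\norm{Bu+Yw-f'}\le4\sigma\sqrt n,\qquad\norm{Mv-f}\le5\sigma\sqrt n=5\tau\sqrt k\le\delta\tau\sqrt n .
\]
Hence $v\in\mathcal R$, and \eqref{eq:tame} applies with $h=Bu+Yw-f'$. Using $\sigma\ge n^{-5/2}$, $\norm u^2\le2+2\norm g^2$ and $\eta^2\ge2\sigma^2$, we get
\[
\frac{\norm h^2}{\sigma^2}+\frac{\norm{Xu+Qw-f''}^2}{\tau^2}+\norm u^2=\frac{\norm{W(Mv-f)}^2}{\sigma^2}+\norm u^2\le\frac{\ip{Hg}{g}}{\sigma^2}+3 .
\]
So the integrand of $\cZ$ at $v$, including the prefactor, is at least $e^{-3}/2$ times the density of $g$. We conclude that
\begin{equation}\label{eq:lower}
\cZ\ge e^{-3}/6\qquad\text{on }\mathcal E\cap\mathcal A .
\end{equation}

\textit{Upper bound.} Fix $v=(u,w)\in\mathcal R$. Condition on $B$, $Q$ and $\widetilde Y$, and suppose that $\chi=1$. Write $\E'$ for the conditional expectation. The pairs $(a_{ij},a_{ji})$ with $i\in I$ and $j\notin I$ remain independent, and the real and imaginary parts of each pair remain independent. With respect to its original law, the pair $(\re a_{ij},\re a_{ji})$ now has density proportional to
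\[
\exp\big(-64(\re\widetilde Y_{ji}-\re a_{ji})^2\big),
\]
and this function has mean at most $1$. If $|\widetilde Y_{ji}|\le C_2$, the density is therefore at least a constant on the set where $|\re a_{ji}|\le K_0$. The same holds for the imaginary parts. Writing the squared modulus of a characteristic function as an expectation over two independent copies, we obtain for these $j$
\[
1-\big|\E'e^{\ii\re(\theta a_{ij}u_j)}\big|^2\gtrsim q_{ij}(\re\theta u_j)+q'_{ij}(\im\theta u_j),\qquad\theta\in\CC .
\]
For each $i\in I$ this applies to at least $(1-\delta)n$ indices $j$. As $v$ is regular, the sum of the left-hand sides over $j$ is at least $c\min(|\theta|^2,\sqrt n)$ for all $\theta\in E$ with $|\theta|\le1/\tau$.

By the Cauchy--Binet formula, $\det H=\norm P^2$, where $P$ is the vector of $n\times n$ minors of the matrix obtained by stacking $WM$ on $\eta W^{-1}$. Each term of each minor contains at most one entry from row $i$ of $M$ and at most one from column $i$. Fix $i\in I$ and condition also on the pairs belonging to the other elements of $I$. Proposition~\ref{prop:weighted} applies with $\zeta_j=(a_{ij},a_{ji})$ and with $Z_j$ the orthogonal projection of $\overline{a_{ij}u_j}$ onto $E$. Since $\tau\ge n^{-2}$, the integral in that proposition is bounded by a constant. Projection can only decrease a modulus, so we can remove the factor $\exp(-|(Xu+Qw-f'')_i|^2/\tau^2)$ and gain $C\tau^\kappa$. The remaining factors do not involve the pairs belonging to $i$. Repeating this for every $i\in I$ gives
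\[
\E'\Big[(\det H)^{\beta/2}e^{-\norm{Xu+Qw-f''}^2/\tau^2}\Big]\le(C\tau)^{\kappa k}\,\E'(\det H)^{\beta/2}.
\]

The other factors in the integrand of $\cZ$ are determined by $B$ and $\widetilde Y$. After using the last inequality we drop $\chi$ and the regularity condition, and we average over $G$ by \eqref{eq:convolution}. This yields
\[
\E[\cZ\mid B]\le(C\tau)^{\kappa k}\,\E\bigg[\frac{(\det H)^{\beta/2}}{(\pi\sigma^2)^{\beta k/2}}\int_{\norm w\le4\sigma}\int_{\FF^N}\varphi_\sigma(Bu+Yw-f')\,e^{-\norm u^2}\,du\,dw\;\bigg|\;B\bigg].
\]
Completing the square shows that the inner integral is at most $D_\sigma(B)^{-\beta/2}$. The ball $\{\norm w\le4\sigma\}$ has volume at most $(C\sigma^2/k)^{\beta k/2}$. Since $n/k^2=\eta^{-2}$, Proposition~\ref{prop:growth} gives
\[
\E[\cZ\mid B]\le(C\tau)^{\kappa k}\,\E\bigg[\Big(\frac{D_\eta(WMW)}{\eta^{2k}D_\sigma(B)}\Big)^{\beta/2}\;\bigg|\;B\bigg]\le(C\tau)^{\kappa k}\Big(\frac{D_\eta(B)}{D_\sigma(B)}\,\Xi^{2k}\Big)^{\beta/2}.
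\]
The quantity in the last parentheses is at least $1$, and $\beta\le2$. Thus Proposition~\ref{prop:jacobian} gives $\E[\one_\cG\cZ]\le n^C(C\tau)^{\kappa k}$. The theorem follows from \eqref{eq:lower} and Markov's inequality.
\end{proof}

\subsection{Proving the main results}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
The bound is trivial for $\tau>1/2$. In case (a) it suffices to consider real eigenvectors, since the real or the imaginary part of $v$ is an eigenvector with no larger proportion of its mass on $I$. If $v\in\mathcal V$ has eigenvalue $\lambda$, then $(A-\lambda)v=-Fv$. Take $(n^{-4}/2)$-nets in $\Lambda$ and in the ball of radius $n^K$ in $F(\FF^n)$. Since $F$ has rank at most $K$, these nets can be chosen with at most $n^C$ points. For some net points $z$ and $f$ we have $\norm{(A-z)v-f}\le n^{-4}$. Apply Theorem~\ref{thm:system} to each pair $(z,f)$.
\end{proof}

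\begin{proof}[Proof of Theorem~\ref{thm:nogaps}]
First let $m\le c_1n$, with $c_1$ small. Apply Theorem~\ref{thm:distance} with $k=m$ and $\tau=t(m/n)^{1/\kappa}\ge n^{-2}$. There are at most $(en/m)^m$ sets $I$, and $(en/m)^m(C\tau)^{\kappa m}\le(eCt)^{\kappa m}$. If $c_1$ is small, the sum of the terms $e^{-cn}$ is still exponentially small.

Now let $m>c_1n$ and put $k=\lfloor c_1n\rfloor$. Passing to subsets of size $k$, we see that the event is contained in the corresponding event for $k$, with $t$ replaced by $C_1t$. This has probability at most $e^{-cn}$ when $t$ is below a small constant. For larger $t$ the asserted bound exceeds $1$ once $C$ is large.

For \eqref{eq:nogaps}, take $t=e^{-C-12}/C$ and sum over $m\ge\log n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Multiplying a matrix by a constant does not change its eigenvectors, and it makes any fixed non-degenerate law anti-concentrated in the sense of Definition~\ref{def:adm}. In the first two items the product assumption holds after enlarging $K$. By cases (b) and (d), it remains to bound the spectral radius by a constant multiple of $\sqrt n$.

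For i.i.d.\ centered entries of variance one, the spectral radius divided by $\sqrt n$ tends to $1$ in probability \cite{BCG}. This proves the first item.

For independent entries that are not identically distributed we use the second moment argument of \cite{BCG},\cite{MR}. The monomials in the expansion of $\det(1-\zeta A)$ are orthogonal in $L^2$, and at most $n^r$ of them have degree $r$. So $\E|\det(1-\zeta A)|^2\le2$ on the circle $|\zeta|^2=1/(2Kn)$. By Jensen's formula, $|\zeta|^2\max_i|\lambda_i|^2$ is at most the average of $|\det(1-\zeta A)|^2$ over this circle. Hence $\E\max_i|\lambda_i|^2\le4Kn$. For symmetric and Hermitian matrices we use Lata{\l}a's theorem \cite{Latala}, by which a matrix with independent centered entries and bounded fourth moments has expected norm $O(\sqrt n)$. We apply it to the triangular parts of $\re A$ and $\im A$. In both situations Markov's inequality gives the second item.

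The adjacency matrix of $G(n,p)$ is $A+F$, where $F$ has all entries equal to $p$ and $2A$ is admissible. As $A$ has bounded entries, $\norm A\le C\sqrt n$ with probability tending to $1$. By interlacing, case (a) then covers all eigenvalues but the largest. With probability tending to $1$, all entries of $(A+F)^2$ lie in $[p^2n/2,n]$. The coordinates of the Perron eigenvector then agree up to a factor $2/p^2$, so it satisfies \eqref{eq:nogaps} too.
\end{proof}

\begin{remark}
The exponents in \eqref{eq:nogaps} cannot be lowered. Eigenvectors of the GOE are uniform on the real sphere, and those of the GUE and the complex Ginibre ensemble are uniform on the complex sphere. For a non-real eigenvector of the real Ginibre ensemble, the real and imaginary parts span a uniformly random plane, so the $m$ smallest coordinates typically have norm $O(m/n)$. The restriction to eigenvalues of size $O(\sqrt n)$ is also needed. If $A$ is a GOE matrix and $F=\lambda e_1e_1^\top$ with $\lambda\gg\sqrt n$, then the top eigenvector has norm $O(\sqrt n/\lambda)$ outside its first coordinate.

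Some questions are not settled here. We have not optimized the factor $n^C$, so the theorems say nothing about sets smaller than a large constant, and we do not claim the correct order when $|I|=o(\log n)$. For real matrices and $0<|\im\lambda|=o(\sqrt n)$ we obtain only the exponent $3/2$, and we do not locate the transition to the exponent $1$. Finally, \eqref{eq:RV} permits an arbitrary deterministic perturbation of norm $O(\sqrt n)$, whereas we permit a diagonal one together with one of bounded rank. The obstacle to a general mean is \eqref{eq:bilinear}, which uses that the off-diagonal entries are centered.
\end{remark}

\end{document}
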